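\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathrm{P}}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\s{\sigma}
\def\e{\epsilon}
\def\p{\partial}

\begin{document}
\title{The Boltzmann Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A process solving the McKean--Vlasov system of the spatially inhomogeneous Boltzmann equation is constructed, globally in time, for every initial density with finite second moments and entropy. No angular cutoff is needed. Hard spheres and all inverse power laws short of the Coulomb case are included. The process is a limit of Enskog processes as the range of interaction tends to zero. The stochastic equation holds on a random open set of times which contains each fixed time almost surely, and the integrated collision intensity diverges at every positive finite endpoint of its components. Under angular cutoff, the density of such a process is a renormalized solution, and conversely every DiPerna--Lions solution is the density of such a process.
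\end{abstract}

\section{Introduction}
The state of a dilute gas at time $t$ is given by the probability density $f(t,x,z)$ of the position $x\in\R^3$ and velocity $z\in\R^3$ of a molecule. It evolves according to the Boltzmann equation
\begin{equation}\label{BE}
\p_tf+z\cdot\nabla_xf=\cQ^+(f,f)-\cQ^-(f,f),
\end{equation}
where, with the variables $(t,x)$ suppressed,
\[
\cQ^+(f,f)-\cQ^-(f,f)=\int_{\R^3\times\Xi}\{f(z^\star)f(v^\star)-f(z)f(v)\}\,\s(|z-v|)\,dv\,Q(d\xi).
\]
Here $\xi=(\theta,\phi)\in\Xi:=(0,\pi)\times[0,2\pi)$ consists of the deflection angle and the longitude, and $Q(d\xi)=Q(d\theta)d\phi$. The outgoing velocities are $z^\star=z+\alpha$ and $v^\star=v-\alpha$, with
\begin{equation}\label{alpha}
\alpha(z,v,\xi)=\sin^2(\theta/2)\,(v-z)+\tfrac12\sin\theta\;\Gamma(v-z,\phi).
\end{equation}
The vector $\Gamma(u,\phi)$ is measurable in $u$ and, as $\phi$ varies, runs at constant speed around the circle of radius $|u|$ in the plane orthogonal to $u$. In particular
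\begin{equation}\label{geom}
|\alpha|=|z-v|\sin(\theta/2),\qquad |z^\star-v|=|z-v|\cos(\theta/2).
\end{equation}

\begin{Remark}\label{rev}
For fixed $\theta$, the image of $dz\,dv\,d\phi$ under $(z,v,\phi)\mapsto(z,v,z^\star,v^\star)$ is invariant under three operations: exchanging the two molecules, changing the sign of all velocities, and exchanging the incoming and outgoing pairs. See Tanaka \cite{Ta}.
\end{Remark}

For hard spheres, $\s(r)=r$ and $Q$ is finite. For a force varying as the inverse $k$th power of the distance, $\s(r)=r^{(k-5)/(k-1)}$ and $Q(d\theta)$ behaves like $\theta^{-1-2/(k-1)}d\theta$ near $0$. One speaks of angular cutoff when $Q$ is finite.

For large data, \eqref{BE} is known to be globally solvable only in a renormalized sense. Under cutoff this is the theorem of DiPerna and Lions \cite{DL,DL2}. Without cutoff, Alexandre and Villani \cite{AV} obtained solutions with a defect measure, that is, with an inequality in place of the equation. The preprint \cite{LN} announces the removal of that measure for hard potentials.

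Following McKean \cite{McK}, Tanaka \cite{Ta} represented spatially homogeneous solutions as laws of jump processes. In the inhomogeneous case the corresponding system is
\begin{align}
X_t&=X_s+\int_s^tZ_u\,du,\label{SDEx}\\
Z_t&=Z_s+\int_s^t\!\int\alpha(Z_{u-},v,\xi)\,1_{[0,\,\s(|Z_{u-}-v|)f(u,X_u,v)]}(r)\,N(du,dv,d\xi,dr).\label{SDEz}
\end{align}
Here $N$ is a Poisson random measure with intensity $du\,dv\,Q(d\xi)\,dr$, the integral is the limit of those over $\{\theta>\e\}$, and $f(u)$ must be the density of $(X_u,Z_u)$. The coefficient depends on the value of this density at the point $X_u$.

Most known results avoid this pointwise dependence. Following Morgenstern \cite{Mo} and Povzner \cite{Pov}, one replaces $f$ in \eqref{SDEz} by its convolution in $x$ with a function $\beta$. The resulting process was studied for bounded cross sections by Graham and M\'el\'eard \cite{GM}. Albeverio, R\"udiger and Sundar \cite{ARS} treated it without cutoff, named it the Enskog process, and proposed it as an approximation to the Boltzmann dynamics as $\beta\to\delta_0$. Hard and soft potentials are treated in \cite{FRS1,FRS2}. For the densities, convergence to renormalized solutions was proven by Erbar and He \cite{EH}; see also \cite{AC}.

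For $\beta=\delta_0$, M\'el\'eard \cite{Me} treated small data under cutoff. R\"udiger and Sundar \cite{RS} solved \eqref{SDEx}, \eqref{SDEz} for kernels with $\int\theta\,Q(d\theta)<\infty$, assuming that a strong solution of \eqref{BE} with suitable bounds is given. The superposition principles of \cite{AGS,RXZ} require the coefficients to be integrable against $f$. Here that quantity is quadratic in $f$, and mass, energy and entropy do not control it. To our knowledge no process has been constructed for general data, even for hard spheres.

This article gives such a construction.
\begin{itemize}
\item[i)] For every initial density with finite second moments and entropy, with or without cutoff, the Enskog processes are tight as $\beta\to\delta_0$. Every limit is a Boltzmann process (Theorem \ref{main}).
\item[ii)] Under cutoff, the density of a Boltzmann process is a renormalized solution. Conversely, every DiPerna--Lions solution is the density of a Boltzmann process (Theorem \ref{equiv}).
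\item[iii)] Under cutoff, the process is unique in law as long as a strong solution exists (Theorem \ref{uniq}).
\end{itemize}

The notion of solution (Definition \ref{def}) permits a closed random set of exceptional times, of Lebesgue measure zero, at which collisions accumulate. The position is continuous through these times. We do not prove that this set is always empty, and we do not prove the Markov property across it. Under cutoff, its presence or absence is determined by $f$, so no other construction could avoid it for the same $f$ (Remark \ref{opt}). A related phenomenon is allowed for in the work of Ambrosio, Colombo and Figalli \cite{ACF} on the Vlasov--Poisson system, where trajectories may go to infinity and return.

The proof follows one molecule until its integrated collision intensity reaches a fixed level. Up to that time, and outside an event of small probability, its law has a bounded density. This follows from the cancellation identity of \cite{ADVW}. The intensity then has to be integrated only against Lebesgue measure, which is linear in $f$. The same estimate is obtained backward in time, because the entropy production measures the relative entropy between the process and a time-reversed one. For Markov processes this interpretation of entropy production is classical; see \cite{LS}. These estimates are proven in Sections 3 and 4, and the limit is taken in Sections 5 and 6.

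\section{Existence Results}
We write $w=(x,z)$, $\langle z\rangle=(1+|z|^2)^{1/2}$ and $H(g)=\int g\log g\,dw$. The letter $C$ denotes constants which may change from line to line.

\medskip\noindent{\bf Hypotheses A:}
\begin{itemize}
\item[\bf A1.] $Q$ is a nonzero measure on $(0,\pi)$ with $\int\theta^2Q(d\theta)<\infty$.
\item[\bf A2.] $\s\ge0$ is locally Lipschitz on $(0,\infty)$, and for some $\gamma\in(-3,0]$ and $q\in[0,2)$,
\[
r|\s'(r)|+\s(r)\int\min\{1,\theta^2(1+r^2)\}\,Q(d\theta)\le C(r^\gamma+r^q).
\]
\end{itemize}
These hold for hard spheres and for all inverse power laws with $k>2$. They also hold in the setting of \cite{ARS}, where $\s$ is bounded and Lipschitz and $\int\theta\,Q(d\theta)<\infty$, if $Q$ has no atom at $\pi$. Hypotheses A are assumed throughout.

Fix $p\in(q,2)$ with $p-q\le1$, and put $\kappa(u)=|u|^\gamma+|u|^p$. For a density $F$ on $\R^6$ and $\psi\in C_b^2(\R^3)$, define
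\begin{gather*}
\ell\psi(z,v)=\s(|z-v|)\int_0^\pi\Big(\int_0^{2\pi}\{\psi(z+\alpha)-\psi(z)\}d\phi\Big)Q(d\theta),\\
\cL_F\psi(x,z)=\int\ell\psi(z,v)F(x,v)\,dv,\qquad a_F(x,z)=\int\kappa(z-v)F(x,v)\,dv.
\end{gather*}
Lemma \ref{kern} below gives $|\cL_F\psi|\le C\|\psi\|_{C^2_b}\,a_F$. We call $a_F$ the collision intensity. Since $\kappa$ is locally integrable,
\begin{equation}\label{aL1}
\int_{\R^3}\int_{|z|\le R}a_F\,dz\,dx\le C_R\int\langle v\rangle^2F(x,v)\,dx\,dv.
\end{equation}
Consequently, if $F(t)$ has locally bounded energy, then $t\mapsto a_{F(t)}(x+tz,z)$ is locally integrable for almost every $(x,z)$.

Let $X$ be a process in $\R^3$ with locally absolutely continuous paths, equipped with the usual augmentation of its filtration. Let $Z$ be its right derivative, set equal to $0$ where it does not exist, and let $W=(X,Z)$.

\begin{dfn}\label{def}
$W$ is a \emph{Boltzmann process} with density $f$ if the following hold.
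\begin{itemize}
\item[\bf B1.] For every $t\ge0$, $W_t$ has the density $f(t)$, and $\E|Z_t|^2$ is locally bounded in $t$.
\item[\bf B2.] Set $A(s,t)=\int_s^ta_{f(u)}(W_u)\,du\in[0,\infty]$. Let $\cO$ be the set of times having a neighborhood in $[0,\infty)$ over which this integral is finite. Then $\P(t\in\cO)=1$ for every $t\ge0$. Moreover, almost surely, for all $s<t$,
\begin{equation}\label{two}
A(s,t)<\infty\quad\Longrightarrow\quad[s,t]\subset\cO.
\end{equation}
\item[\bf B3.] $Z$ is c\`adl\`ag on $\cO$. For all $s\ge0$, $m>0$ and $\psi\in C_b^2(\R^3)$, with $\tau_{s,m}=\inf\{t\ge s:A(s,t)\ge m\}$, the process
\[
\psi(Z_{t\wedge\tau_{s,m}})-\int_s^{t\wedge\tau_{s,m}}\cL_{f(u)}\psi(W_u)\,du,\qquad t\ge s,
\]
is a martingale.
\end{itemize}
\end{dfn}

The set $\cO$ is open and has full Lebesgue measure. Times outside it are called \emph{exceptional}. As $m\to\infty$, $\tau_{s,m}$ increases to the first exceptional time after $s$, and {\bf B3} is the martingale problem for \eqref{SDEz} up to that time. Condition \eqref{two} says that the molecule cannot be removed or created while its integrated intensity is finite. It is the condition that gives equality in \eqref{BE}; see the proof of Theorem \ref{equiv}(i).

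We now define the approximations. Let $\beta_n$ be bounded even probability densities on $\R^3$ whose supports shrink to $\{0\}$, and let $\e_n$ be any positive numbers tending to $0$. Put $\s_n=\s/(1+\e_n\s)$, and let $Q_n$ be the restriction of $Q$ to $[\e_n,\pi-\e_n]$. The $n$th \emph{Enskog process} $W^n=(X^n,Z^n)$ has initial density $f_0$ and moves freely between jumps. It jumps from $(x,z)$ to $(x,z+\alpha(z,v,\xi))$ at rate
\begin{equation}\label{rate}
\s_n(|z-v|)\,\beta_n(x-y)\,f_n(t,y,v)\,dy\,dv\,Q_n(d\xi),
\end{equation}
where $f_n(t)$ is the density of $W^n_t$. For fixed $n$ the total rate is bounded. Hence $f_n$ exists, is unique and depends continuously on $f_0$, by Picard iteration in $L^1$ \cite{Mo,GM}. Momentum and energy are conserved, by Remark \ref{rev}.

\begin{thm}\label{main}
Let $f_0$ be a probability density with $\int(|w|^2+|\log f_0|)f_0\,dw<\infty$. Then the laws of $X^n$ are tight in $C([0,\infty);\R^3)$. Along any convergent subsequence, the limit $X$ defines a Boltzmann process $W$, and the finite-dimensional distributions of $W^n$ converge to those of $W$. Its density satisfies $f(0)=f_0$ and, for all $t\ge0$,
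\begin{equation}\label{cons}
\int zf(t)=\int zf_0,\qquad\int|z|^2f(t)\le\int|z|^2f_0,\qquad H(f(t))\le H(f_0).
\end{equation}
\end{thm}

\begin{Remark}
No relation between $\e_n$ and $\beta_n$ is required. By a diagonal argument, the assertions about $X^n$ therefore extend to Enskog processes without cutoff, provided each of them is a limit in law of cutoff ones with the same $\beta_n$.
\end{Remark}

\begin{proposition}\label{weak}
Let $W$ be a Boltzmann process with density $f$.
\begin{itemize}
\item[(i)] If $\int_0^T\!\int a_ff\,dw\,dt<\infty$, then almost surely $[0,T]\subset\cO$, and $f$ solves \eqref{BE} on $[0,T]$ in the sense of distributions.
\item[(ii)] Almost surely, $f(u,W_u)+|Z_u|$ is essentially unbounded on every one-sided neighborhood of every exceptional time.
\end{itemize}
\end{proposition}

\begin{proof}
In (i), $\E A(0,T)<\infty$, so $[0,T]\subset\cO$ by \eqref{two}. We may let $m\to\infty$ in {\bf B3} with $s=0$. The product rule then gives, for $\Psi(w)=\chi(x)\psi(z)$ with $\chi,\psi\in C_c^2(\R^3)$,
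\[
\int\Psi f(t)-\int\Psi f(0)=\int_0^t\!\int\{z\cdot\nabla_x\Psi+\cL_{f(u)}\Psi\}f(u)\,dw\,du.
\]
Such functions span a dense subspace of test functions, and this is the weak form of \eqref{BE}.

For (ii), by \eqref{aL1},
\[
\E\int_0^Ta_{f(u)}(W_u)\,1_{\{f(u,W_u)+|Z_u|\le R\}}\,du\le R\int_0^T\!\int_{|z|\le R}a_f\,dw\,du<\infty.
\]
So $A$ is finite over every bounded interval on which $f(u,W_u)+|Z_u|$ is essentially bounded. Now apply \eqref{two}.
\end{proof}

\section{A Test Particle in a Given Gas}
Let $\ell_n$ and $\cL^n_F$ be defined as above, with $\s_n$ and $Q_n$ in place of $\s$ and $Q$. Note that $\s_n\le\s$ and $|\s_n'|\le|\s'|$, and that $\s(|u|)+|u||\s'(|u|)|\le C\kappa(u)$ by Hypotheses A. All constants in this section are independent of $n$.

\begin{lemma}\label{kern}
(i) For $\psi\in C_b^2(\R^3)$ we have $|\ell\psi|+|\ell_n\psi|\le C\|\psi\|_{C_b^2}\,\kappa(z-v)$. For $\psi_0(z)=\langle z\rangle^{p-q}$ we have $|\ell_n\psi_0|\le C\kappa(z-v)$. These bounds persist if $\theta$ is restricted to a Borel set.

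(ii) For each $\eta\in(0,\pi)$ there is $c_\eta\ge1$ such that, for all $v$ and all Borel $h\ge0$,
\[
\int\!\!\int_{\theta\le\pi-\eta}h(z^\star)\,\s_n(|z-v|)\,Q_n(d\xi)\,dz\le\int h(z)\big\{\s_n(|z-v|)Q_n(\Xi)+c_\eta\kappa(z-v)\big\}dz.
\]
\end{lemma}

\begin{proof}
(i) Let $r=|z-v|$. If $\theta^2(1+r^2)\le1$, use Taylor's formula, \eqref{alpha} and $\int\Gamma\,d\phi=0$. The integral over $\phi$ is then at most $C\theta^2(1+r^2)(\|\nabla\psi\|_\infty+\|\nabla^2\psi\|_\infty)$. For the other angles, bound the increment of $\psi$ by $2\|\psi\|_\infty$ and that of $\psi_0$ by $r^{p-q}$. The claims follow from {\bf A2}, because $(1+r^{p-q})(r^\gamma+r^q)\le C(r^\gamma+r^p)$.

(ii) This is the cancellation identity of \cite{ADVW}, whose proof we recall. Fix $\theta\le\pi-\eta$ and set $\lambda=1/\cos(\theta/2)$. The image of $\s_n(|z-v|)\,dz\,d\phi/2\pi$ under $(z,\phi)\mapsto z^\star$ is invariant under rotations about $v$. By \eqref{geom} it therefore has the density $\lambda^3\s_n(\lambda r)$, where $r=|z^\star-v|$. Further,
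\[
\lambda^3\s_n(\lambda r)-\s_n(r)=\int_1^\lambda\{3u^2\s_n(ur)+u^3r\s_n'(ur)\}du\le C_\eta\theta^2(r^\gamma+r^p).
\]
Integrate in $\theta$ and use {\bf A1}.
\end{proof}

Fix $T>0$, $E_0>0$, and a tight and uniformly integrable family $\mathcal K$ of probability densities on $\R^6$. A \emph{gas} is a measurable family $F(t)$, $0\le t\le T$, of probability densities with $\int|v|^2F(t)\le E_0$ and $\sup_{t,x}\int F\,dv<\infty$. A \emph{test particle} in $F$ is a Markov process $W=(X,Z)$ with generator $z\cdot\nabla_x+\cL^n_{F(t)}$, started at some time $s\in[0,T]$ from a density $g\in\mathcal K$. For such a particle we write $a=a_F$ and
\[
A(s,t)=\int_s^ta(u,W_u)\,du,\qquad\tau_m=T\wedge\inf\{t\ge s:A(s,t)\ge m\}.
\]
The path has finitely many straight pieces. Each piece contains a rational time, at which $W$ has a density. By the remark after \eqref{aL1}, $A(s,\cdot)$ is therefore finite and continuous.

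For $K>0$ and $\eta\in(0,\pi)$, introduce the weight
\begin{equation}\label{weight}
\Theta_t=1_{\{g(W_s)\le K\}}\;1_{\{\text{no jump with }\theta>\pi-\eta\text{ in }(s,t]\}}\;e^{-c_\eta A(s,t)}.
\end{equation}

\begin{lemma}\label{dens}
For $t\in[s,T]$ and Borel $h\ge0$, we have $\E[\Theta_th(W_t)]\le K\int h\,dw$.
\end{lemma}

\begin{proof}
Let $\nu(t,w)$ be the total jump rate, and put $k=\nu+c_\eta a$. Let $G_t$ be the gain operator for jumps with $\theta\le\pi-\eta$, acting on densities. Lemma \ref{kern}(ii), integrated against $F(t,x,v)dv$, says that $G_t1\le k$.

Let $u_j(t)$ be the density of $W_t$ under the weight $\Theta_t$, restricted to paths with at most $j$ jumps, and let $u_{-1}=0$. Decomposing at the last jump, we have along each free line
\[
u_j(t)=g1_{\{g\le K\}}\,e^{-\int_s^tk}+\int_s^t(G_ru_{j-1}(r))\,e^{-\int_r^tk}\,dr.
\]
If $u_{j-1}\le K$, the right side is at most $Ke^{-\int_s^tk}+K\int_s^tk\,e^{-\int_r^tk}dr\le K$. Conclude by induction and monotone convergence.
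\end{proof}

\begin{proposition}\label{dom}
For all $m,\e>0$ there are constants $C$ and $R$, independent of $n$, $F$, $s$ and $g$, with the following property. There is an event $\Omega'$ with $\P(\Omega')\ge1-\e$ on which $|W_t|\le R$ for $s\le t\le\tau_m$, and such that for all Borel $h\ge0$,
\begin{equation}\label{domeq}
\E\Big[1_{\Omega'}\int_s^{\tau_m}h(t,W_t)\,dt\Big]\le C\int_s^T\!\int_{|w|\le R}h\,dw\,dt.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{kern}(i), $\psi_0(Z_{t\wedge\tau_m})+C\{m-A(s,t\wedge\tau_m)\}$ is a nonnegative supermartingale, conditionally on $W_s$. The maximal inequality and the tightness of $\mathcal K$ give an $R$ such that $\sup_{[s,\tau_m]}|W|\le R$ with probability at least $1-\e/3$.

Jumps with $\theta>\pi-\eta$ occur at a rate at most $CQ((\pi-\eta,\pi))\,a$. For small $\eta$, such a jump occurs in $(s,\tau_m]$ with probability at most $\e/3$. By uniform integrability, $\P(g(W_s)>K)\le\e/3$ for large $K$.

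Let $\Omega'$ be the event that none of these three exceptions occurs. On $\Omega'$ we have $\Theta_t\ge e^{-c_\eta m}$ for $t\le\tau_m$. Lemma \ref{dens} gives \eqref{domeq} with $C=Ke^{c_\eta m}$.
\end{proof}

\begin{corollary}\label{short}
As $\delta\to0$, both $A(s,s+\delta)$ and $\sup_{s\le t\le s+\delta}|Z_t-Z_s|$ tend to $0$ in probability, uniformly in $n$, $F$, $s\le T-\delta$ and $g$.
\end{corollary}

\begin{proof}
Take $m=1$ and $h=a1_{\{t\le s+\delta\}}$ in \eqref{domeq}. By \eqref{aL1}, we obtain $\E[1_{\Omega'}(1\wedge A(s,s+\delta))]\le C\delta$. This proves the first claim.

Next apply Dynkin's formula, conditionally on $W_s$, to $\psi(z)=|z-Z_s|^2/(1+|z-Z_s|^2)$. Stop at $\tau_m$ or when $|Z_t-Z_s|$ first exceeds $\e\le1$. It follows that
\[
\P\Big(\sup_{s\le t\le\tau_m}|Z_t-Z_s|>\e\Big)\le Cm\e^{-2}.
\]
Choose $m$ small, and then $\delta$ so small that $\tau_m\ge s+\delta$ with high probability.
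\end{proof}

\section{Time Reversal}
Let $F_n=\beta_n*_xf_n$. This is a gas with $E_0=\int|z|^2f_0$, and $W^n$ has the generator $z\cdot\nabla_x+\cL^n_{F_n(t)}$. Let $P_n^T$ be the law of $W^n$ on $[0,T]$. Let $\hat P_n^T$ be the law on the same path space under which $t\mapsto(X_{T-t},-Z_{T-t})$ has initial density $f_n(T,x,-z)$ and the generator of a test particle in the gas $F_n(T-t,x,-v)$. We denote relative entropy by $H(\cdot\,|\,\cdot)$.

\begin{lemma}\label{entropy}
$0\le H(P_n^T\,|\,\hat P_n^T)\le2\{H(f_0)-H(f_n(T))\}$.
\end{lemma}

\begin{proof}
Fix $n$ and write $f=f_n$. Assume first that $ce^{-|w|^2}\le f_0\le C$. The jump rate is bounded, and the gain operator is bounded on $L^\infty$ by the computation in Lemma \ref{kern}(ii). Thus $e^{-Ct}f_0(x-tz,z)\le f(t,x,z)\le Ce^{Ct}$, and $|\log f|\le C(1+|w|^2)$ on $[0,T]$. All the integrals below converge absolutely.

Mark the jump at time $t_j$ with the position $y_j$ and the velocities $v_j,v_j^\star$ of the partner in \eqref{rate}. Under $P_n^T$, a marked path has the density
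\[
f_0(W_0)\,e^{-\int_0^T\nu(t,W_t)dt}\prod_j\s_n(|Z_{t_j-}-v_j|)\,\beta_n(X_{t_j}-y_j)\,f(t_j,y_j,v_j)
\]
with respect to $dW_0\prod_jdt_j\,dy_j\,dv_j\,Q_n(d\xi_j)$, where $\nu$ is the total rate. By Remark \ref{rev}, and because free motion preserves Lebesgue measure, this reference measure is invariant under time reversal. The density under $\hat P_n^T$ is therefore the same expression, with $f(T,W_T)$ in place of $f_0(W_0)$ and $f(t_j,y_j,v_j^\star)$ in place of $f(t_j,y_j,v_j)$. So the relative entropy of the marked laws is
\[
H(f_0)-H(f(T))+\E\sum_j\log\frac{f(t_j,y_j,v_j)}{f(t_j,y_j,v_j^\star)}.
\]
The last expectation equals
\[
\int_0^T\!\!\int\s_n(|z-v|)\beta_n(x-y)f(x,z)f(y,v)\log\frac{f(y,v)}{f(y,v^\star)}\,dw\,dy\,dv\,Q_n(d\xi)\,dt.
\]
Exchanging the two molecules replaces the logarithm by $\log\{f(x,z)/f(x,z^\star)\}$. By the equation for $f$, the resulting integral is $H(f_0)-H(f(T))$. Forgetting the marks does not increase relative entropy, and the lemma follows for these data.

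A general $f_0$ is approximated by the normalizations of $f_0\wedge j+j^{-1}e^{-|w|^2}$. Their entropies and second moments converge. The corresponding solutions converge in $L^1$, and both path laws converge in total variation, because the rates are bounded. Conclude by lower semicontinuity of entropy and relative entropy.
\end{proof}

We have $\E|X_t^n|^2\le2\E|X_0^n|^2+2t^2E_0$. Together with Lemma \ref{entropy}, this bounds $\int(|w|^2+|\log f_n|)f_n(t)\,dw$ uniformly in $n$ and $t\le T$. The densities $f_n(t)$ and their reflections in $z$ thus form a tight and uniformly integrable family $\mathcal K$. Section 3 applies to $W^n$ from any starting time $s\le T$, and also to the reversed process under $\hat P_n^t$ for $t\le T$.

Moreover $H(P_n^t\,|\,\hat P_n^t)\le C_T$ for $t\le T$. The entropy inequality then gives, for every event $D$ determined by the path on $[0,t]$,
\begin{equation}\label{transfer}
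P_n^t(D)\le\frac{C_T+\log2}{\log(1/\hat P_n^t(D))}.
\end{equation}

\section{Tightness}
Since $\E\int_0^T|Z_t^n|^2dt=TE_0$, the laws of $X^n$ are tight. Fix a convergent subsequence. By the Skorohod representation theorem we may assume that $X^n\to X$ locally uniformly, almost surely. The paths of $X$ are locally in $H^1$.

By Corollary \ref{short}, $(X^n_{t+\delta}-X^n_t)/\delta-Z^n_t\to0$ in probability as $\delta\to0$, uniformly in $n$ and in $t\le T$. Hence, for every $t$, $Z_t^n$ converges in probability to a limit $\tilde Z_t$, which is also the limit in probability of $(X_{t+\delta}-X_t)/\delta$. The process $\tilde Z$ is adapted and continuous in probability. For almost every $t$ it agrees almost surely with the right derivative $Z_t$, so the two may be interchanged in time integrals.

By uniform integrability, $(X_t,\tilde Z_t)$ has a density $f(t)$, and $f_n(t)\to f(t)$ weakly in $L^1$. Clearly $f(0)=f_0$. The bounds \eqref{cons} follow from the conservation laws, Lemma \ref{entropy} and lower semicontinuity.

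To obtain convergence of the coefficients we use the following velocity averaging lemma \cite{DLM,PS}. \emph{Let $I$ be an open interval and let $u_n$ be bounded in $L^\infty(I\times\R^6)$. Suppose that $(\p_t+z\cdot\nabla_x)u_n=\sum_{|j|\le2}\p_z^j\mu_{n,j}$, where the $\mu_{n,j}$ are signed measures of uniformly bounded total variation. Then, for every $\chi\in C_c^\infty(\R^3)$, the sequence $\int\chi(z)u_n\,dz$ is relatively compact in $L^1_{\rm loc}(I\times\R^3)$.}

\begin{proposition}\label{coef}
For every $\psi\in C_b^2(\R^3)$, we have $a_{F_n}\to a_f$ and $\cL^n_{F_n}\psi\to\cL_f\psi$ in $L^1([0,T]\times\{|w|\le R\})$, for all $T$ and $R$.
\end{proposition}

\begin{proof}
Fix $\e>0$. On an interval $I=(s,s+\delta)$, let $u_n(t)$ be the density of $W^n_t$ under the weight \eqref{weight}, with $g=f_n(s)$ and $\eta=\pi/2$. Then $0\le u_n\le\min(K,f_n)$ by Lemma \ref{dens}.

Jumps with $\theta>\pi/2$ occur at a rate at most $Ca_{F_n}$. By uniform integrability and Corollary \ref{short}, we can therefore choose $K$ and $\delta$, independently of $n$ and $s\le T$, so that
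\[
\|f_n(t)-u_n(t)\|_{L^1}=1-\E\Theta_t\le\e,\qquad t\in I.
\]
For $\Psi\in C_c^\infty(I\times\R^6)$, Dynkin's formula and Lemma \ref{kern}(i) give
\[
\Big|\int_I\!\int u_n\,(\p_t+z\cdot\nabla_x)\Psi\Big|\le C\max_{|j|\le2}\|\p_z^j\Psi\|_\infty\;\E\int_I\Theta_t\,a_{F_n(t)}(W^n_t)\,dt.
\]
The last expectation is at most $1$, because of the exponential factor in $\Theta_t$. By the Hahn--Banach and Riesz theorems, $u_n$ satisfies the hypothesis of the averaging lemma.

Cover $[0,T]$ by such intervals. Since $\e$ is arbitrary and the $f_n(t)$ are tight, $\int\chi f_n\,dz$ is relatively compact in $L^1([0,T]\times\R^3)$. Its limit must be $\int\chi f\,dz$. As $\beta_n$ is an approximate identity,
\begin{equation}\label{avg}
\int\chi(v)F_n\,dv\to\int\chi(v)f\,dv\quad\text{in }L^1([0,T]\times\R^3),\qquad\chi\in C_c^\infty(\R^3).
\end{equation}

For a kernel $k(z,v)$, set $\|k\|_R=\sup_v\langle v\rangle^{-2}\int_{|z|\le R}|k(z,v)|dz$. The kernels $\kappa(z-v)$, $\ell\psi$ and $\ell_n\psi$ are continuous off the diagonal and bounded by $C\kappa(z-v)$. Since $\gamma>-3$ and $p<2$, their parts near the diagonal and at large $v$ are uniformly small in this norm. Also $\ell_n\psi\to\ell\psi$ uniformly on compact sets off the diagonal, by {\bf A1}.

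It follows that $\|\ell_n\psi-\ell\psi\|_R\to0$. It also follows that $\kappa(z-v)$ and $\ell\psi$ are $\|\cdot\|_R$-limits of finite sums $\sum_ik_i(z)\chi_i(v)$, with $k_i$ bounded and $\chi_i\in C_c^\infty$. The proposition now follows from \eqref{avg} and the energy bound.
\end{proof}

We shall use the following consequence of uniform integrability. If $h_n\to h$ in $L^1_{\rm loc}([0,T]\times\R^6)$, then
\begin{equation}\label{meas}
h_n(t,W_t^n)\to h(t,W_t)\quad\text{in measure with respect to }dt\otimes\P.
\end{equation}
For continuous $h_n=h$ this is clear. In general, $h_n$ and $h$ are close to a fixed continuous function outside a set of small Lebesgue measure in each ball. Such a set has small mass under $f_n\,dw\,dt$ and $f\,dw\,dt$, uniformly in $n$.

\section{Identification of the Limit}
In this section we complete the proof of Theorem \ref{thm:dummy}. Put
\[
b_n(t)=a_{F_n(t)}(W_t^n),\qquad b(t)=a_{f(t)}(W_t),
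\]
and let $A_n(s,t)$ and $A(s,t)$ be their integrals over $[s,t]$. By \eqref{meas}, $b_n\to b$ in measure.

\begin{lemma}\label{UI}
Fix $s\le T$ and $m>0$. As $M\to\infty$, the two quantities
\[
\int_s^Tb_n1_{\{b_n>M\}}1_{\{A_n(s,t)<m\}}\,dt,\qquad\int_0^sb_n1_{\{b_n>M\}}1_{\{A_n(t,s)<m\}}\,dt
\]
tend to $0$ in probability, uniformly in $n$.
\end{lemma}

\begin{proof}
By Proposition \ref{coef}, the functions $a_{F_n}$ are uniformly integrable on bounded sets. The first claim is thus \eqref{domeq} with $h=a_{F_n}1_{\{a_{F_n}>M\}}$.

Since $\kappa$ is even, the intensity of the reversed particle in the reversed gas at time $s-t$ is $b_n(t)$. So \eqref{domeq} also proves the second claim under $\hat P_n^s$. It carries over to $P_n^s$ by \eqref{transfer}.
\end{proof}

\begin{lemma}\label{clock}
For each $s$, almost surely, the maps $t\mapsto A(s,t)$ on $[s,\infty)$ and $t\mapsto A(t,s)$ on $[0,s]$ are continuous with values in $[0,\infty]$. For each $m$, $m\wedge A_n(s,\cdot)\to m\wedge A(s,\cdot)$ locally uniformly, in probability.
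\end{lemma}

\begin{proof}
On $[s,T]$, set $I_n(t)=m\wedge A_n(s,t)$ and $I_n^M(t)=m\wedge\int_s^t(b_n\wedge M)du$. Define $I$ and $I^M$ in the same way from $b$. The difference $I_n-I_n^M$ is nonnegative and bounded by the first quantity in Lemma \ref{UI}. For fixed $M$, $I_n^M\to I^M$ uniformly, in probability.

It follows that the continuous processes $I^M$ form a Cauchy sequence for uniform convergence in probability. They increase pointwise to $I$. Hence $I$ is continuous, and $I_n\to I$ uniformly, in probability. Since $m$ is arbitrary, $A(s,\cdot)$ is continuous into $[0,\infty]$.

The same argument, with the second quantity in Lemma \ref{UI}, applies to $A(\cdot,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $A(s,s)=0$, Lemma \ref{clock} shows that $s\in\cO$ almost surely. Suppose that $A(s,t)<\infty$, and choose a rational $r\in(s,t)$. By continuity, $A(r,\cdot)$ remains finite slightly beyond $t$. Likewise, if $s>0$, then $A(\cdot,r)$ remains finite slightly before $s$. This proves {\bf B2}.

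Fix $s\ge0$, $\psi\in C_b^2(\R^3)$ and $\chi\in C_c^1([0,\infty))$. The processes
\[
\chi(A_n(s,t))\psi(Z_t^n)-\int_s^t\big\{\chi(A_n(s,u))\,\cL^n_{F_n(u)}\psi(W^n_u)+\chi'(A_n(s,u))\,b_n(u)\,\psi(Z_u^n)\big\}du
\]
are martingales for $t\ge s$. The integrands are dominated by $Cb_n(u)1_{\{A_n(s,u)<m'\}}$ for some $m'$, so the martingales are uniformly bounded.

The integrands converge in measure, by Proposition \ref{coef}, \eqref{meas} and Lemma \ref{clock}. By Lemma \ref{UI}, the integrals converge in probability. Thus the martingales converge in $L^1$, for each $t$, to
\[
M_t=\chi(A(s,t))\psi(\tilde Z_t)-\int_s^t\big\{\chi(A(s,u))\,\cL_{f(u)}\psi(W_u)+\chi'(A(s,u))\,b(u)\,\psi(Z_u)\big\}du.
\]
Testing increments against bounded continuous functionals of the past of $X^n$, we see that the increments of $M$ are orthogonal to the past of $X$. Since $M$ is adapted and continuous in $L^1$, it is a martingale for the augmented filtration.

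Take $\chi=1$ on $[0,m]$. A bounded martingale has, almost surely, one-sided limits along the rationals at every time. So the same is true of $\psi(\tilde Z_t)$ on $[s,\tau_{s,m})$, simultaneously for a countable dense set of $\psi\in C_c^2(\R^3)$.

Moreover, $\tilde Z$ is bounded on the rationals of $[s,\tau_{s,m}\wedge T)$. Indeed, with $R=R(m,\e)$ as in Proposition \ref{dom}, Lemma \ref{clock} gives, for every finite set $S\subset[s,T]$,
\[
\P\big(|\tilde Z_t|>R\text{ and }A(s,t)<m\text{ for some }t\in S\big)\le\e.
\]
The right limits of $\tilde Z$ along the rationals therefore define a c\`adl\`ag process on $[s,\tau_{s,m})$. By continuity in probability it is a modification of $\tilde Z$ there. It equals $X'$ almost everywhere, and hence it equals the right derivative $Z$ everywhere on that interval.

Every positive point of $\cO$ is interior to such an interval with $s$ rational. Thus $Z$ is c\`adl\`ag on $\cO$, and $Z_t=\tilde Z_t$ almost surely for each $t$. This proves {\bf B1} and the convergence of the finite-dimensional distributions.

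Finally, with $Z$ in place of $\tilde Z$, the martingale $M$ is c\`adl\`ag, because $\chi(A(s,\cdot))$ vanishes before the first exceptional time is reached. Stopping $M$ at $\tau_{s,m}$ gives {\bf B3}.
\end{proof}

\section{DiPerna--Lions Solutions}
From now on $Q$ is finite. Write $\cQ^\pm=\cQ^\pm(f,f)$, so that $\cQ^-=\nu_ff$ with
\[
\nu_f(t,x,z)=Q(\Xi)\int\s(|z-v|)f(t,x,v)\,dv\le Ca_f.
\]
For a function $h$, put $h^\#(t,x,z)=h(t,x+tz,z)$. We identify $w$ with the line $t\mapsto(x+tz,z)$, and set $\Lambda(s,t,w)=\int_s^t\nu_f^\#(u,w)du$. This is finite for almost every line.

One calls $f$ a \emph{mild solution} if, for almost every $w$, the functions $\cQ^{\pm\#}(\cdot,w)$ are locally integrable and
\begin{equation}\label{mild}
f^\#(t,w)=f(0,w)+\int_0^t(\cQ^{+\#}-\cQ^{-\#})(u,w)\,du.
\end{equation}
It is a \emph{renormalized solution} if $\cQ^\pm/(1+f)$ are locally integrable and
\[
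(\p_t+z\cdot\nabla_x)\log(1+f)=(\cQ^+-\cQ^-)/(1+f)
\]
in the sense of distributions. By \cite{DL}, $f$ is a renormalized solution if and only if it is a mild solution and $\cQ^\pm/(1+f)$ are locally integrable. The solutions constructed in \cite{DL,DL2} also satisfy
\begin{gather}
\p_t\int f\,dz+\nabla_x\cdot\int zf\,dz=0,\label{mass}\\
\int_0^T\!\!\int\{f(z^\star)f(v^\star)-f(z)f(v)\}\log\frac{f(z^\star)f(v^\star)}{f(z)f(v)}\;\s\,dv\,Q(d\xi)\,dw\,dt<\infty\label{diss}
\end{gather}
for every $T$.

\begin{thm}\label{equiv}
Let $Q$ be finite.
\begin{itemize}
\item[(i)] The density of every Boltzmann process is a renormalized solution of \eqref{BE}. It belongs to $C([0,\infty);L^1)$ and satisfies \eqref{mass}.
\item[(ii)] Let $f\in C([0,\infty);L^1)$ be a renormalized solution consisting of probability densities, with locally bounded energy, which satisfies \eqref{mass} and \eqref{diss}. Then $f$ is the density of a Boltzmann process.
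\end{itemize}
\end{thm}

Given $f$, the \emph{collision chain} is the Markov process which moves freely and jumps by $\alpha(z,v,\xi)$ at rate $\s(|z-v|)f(t,x,v)\,dv\,Q(d\xi)$. It is defined up to the first time $\zeta$ at which its jumps accumulate. Its straight pieces are called flights.

Start the chain at time $s$ from a density. Its law at later times is then absolutely continuous, so $a_f$ is locally integrable along each flight. Also, the expected number of jumps made before $A(s,\cdot)$ reaches $m$ is at most $Cm$. Hence, almost surely,
\begin{equation}\label{zeta}
A(s,t)<\infty\ \text{ for }t<\zeta,\qquad A(s,\zeta)=\infty\ \text{ if }\zeta<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{equiv}(i)]
Condition {\bf B3} identifies the characteristics of $Z$ on $[s,\tau_{s,m}]$. These determine the law of a jump process with finitely many jumps \cite[Theorems II.2.42 and III.1.26]{JS}. So, from any time $s$ up to the next exceptional time, $W$ is the collision chain.

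Each flight of $W$ contains a rational time, so $a_f$ is locally integrable along its line. By \eqref{two}, the closure of the flight lies in $\cO$. Thus every flight begins at time $0$ or with a jump, and every finite flight ends with a jump.

The predictable intervals $(s,\tau_{s,m}]$, with $s$ and $m$ rational, cover $\cO\setminus\{0\}$, which has full measure. The jumps in $\cO$ therefore have the mean measure
\[
\s(|z-v|)f(t,x,z)f(t,x,v)\,dt\,dw\,dv\,Q(d\xi).
\]
By Remark \ref{rev}, the expected numbers of flights which begin and which end in $dt$ on a line in $dw$ are $\cQ^{+\#}dt\,dw$ and $\cQ^{-\#}dt\,dw$, respectively.

A molecule on the line $w$ at time $s$ stays on it until $T$ with probability $e^{-\Lambda(s,T,w)}$. Hence $f^\#(s)\le e^{\Lambda(0,T)}f^\#(T)$ almost everywhere. For a Borel set $D\subset\{w:\Lambda(0,T,w)\le j\}$ this gives
\[
\int_D\int_0^T\cQ^{-\#}\,dt\,dw\le je^j.
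\]
So the number of flights on lines in $D$ which end before $T$ is integrable. For $t\le T$, the indicator that the current line lies in $D$ at time $t$, minus the same indicator at time $0$, equals the number of such flights that begin in $(0,t]$ minus the number that end there. Taking expectations gives \eqref{mild} integrated over $D$. Since $D$ and $j$ are arbitrary, $f$ is a mild solution.

The function $\cQ^-/(1+f)\le\nu_f$ is locally integrable. Integrating the derivative of $\log(1+f^\#)$ in time shows the same for $\cQ^+/(1+f)$. Thus $f$ is a renormalized solution. Continuity in $L^1$ holds because each fixed time is almost surely interior to a flight, relative to $[0,\infty)$. Equation \eqref{mass} follows from $X'=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}(ii)]
\emph{Step 1. The chain is dominated by $f$.} Equation \eqref{mild} gives
\[
f^\#(t)=f^\#(s)e^{-\Lambda(s,t)}+\int_s^t\cQ^{+\#}(u)\,e^{-\Lambda(u,t)}du.
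\]
Start the chain from $f(s)$. Induction on the number of jumps, as in Lemma \ref{dens}, shows that its density at time $t$ on $\{t<\zeta\}$ is at most $f(t)$.

\smallskip
\emph{Step 2. Approximation.} Let $\delta=2^{-j}$, and consider an interval $[s,s+\delta]$ of the grid $\delta\mathbb N_0$. Let $g(t)$ be the density at time $t$ of the chain started from $f(s)$, restricted to $\{\zeta>s+\delta\}$. Then $r=f-g\ge0$ by Step 1.

The function $g$ satisfies \eqref{mass} on this interval, since it is carried by absolutely continuous curves. Hence so does $r$. We apply the superposition principle for the continuity equation \cite[Theorem 8.2.1]{AGS}. It provides a measure on absolutely continuous curves whose time marginals are the $x$-marginals of $r(t)$. The integral of $\int_s^{s+\delta}|\dot x_t|^2dt$ under this measure is at most $\int_s^{s+\delta}\!\int|z|^2r\,dw\,dt$.

Define a process $X^\delta$ as follows, starting from $f(0)$. Given the state at time $s$, run the chain. If $\zeta>s+\delta$, keep its path and its final state. Otherwise discard the path, follow one of the above curves chosen conditionally on the starting position, and draw the final velocity from $r(s+\delta,x,\cdot)$, normalized.

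The state has the density $f(s)$ at each grid time $s$, and the construction is Markov at these times. Furthermore
\[
\E\int_0^T|\dot X^\delta_t|^2dt\le\int_0^T\!\int|z|^2f\,dw\,dt\qquad\text{for integer }T.
\]
For each grid time $s$, let $Y^s$ be the chain formed by the successive runs after $s$, up to their first accumulation time $\zeta_s$. Given its initial state, $Y^s$ is a collision chain independent of the past. Its position agrees with $X^\delta$ on $[s,\zeta_s-\delta]$.

\smallskip
\emph{Step 3. The limit.} Encode $Y^s$ by its initial state and its sequence of jump times and velocities. Its law does not depend on $\delta$. So $(X^\delta,(Y^s)_{s\text{ dyadic}})$ converges in law along a subsequence, and we keep the notation $(X,(Y^s)_s)$ for the limit.

The position of $Y^s$ up to its $i$th jump depends continuously on the encoding. Therefore $X$ agrees with this position on $[s,\zeta_s)$. The conditional law of $Y^s$ given its initial state and the past also passes to the limit. Indeed, it is given by a fixed measurable kernel, and the initial state has the fixed law $f(s)$, so bounded measurable functions of that state can be approximated by continuous ones in $L^1(f(s))$.

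Thus, after each dyadic time $s$, the process $W$ is the collision chain started from $f(s)$, up to time $\zeta_s$. As dyadic times $s\le t<s'$ approach $t$, the probability of no jump in $[s,s']$ is $\int f^\#(s)e^{-\Lambda(s,s')}dw$, which tends to $1$. With Step 1 and \eqref{zeta}, this proves {\bf B1} and $\P(t\in\cO)=1$.

By \eqref{zeta}, $\cO$ is the union of $\{0\}$ and the intervals $(s,\zeta_s)$. Condition {\bf B3} holds between dyadic times, and hence in general by right continuity. Again by \eqref{zeta}, $A(s,t)<\infty$ implies $t\in\cO$, and it implies $[0,t]\subset\cO$ if $s=0$. It remains to prove \eqref{two} at a left endpoint $s>0$.

\smallskip
\emph{Step 4. Left endpoints.} Let $s<t$ be dyadic. On $\{\zeta_s>t\}$, the path on $[s,t]$, marked with the partner velocities $v_i$, has the density
\[
f(s,W_s)\,e^{-\int_s^t\nu_f}\prod_i\s(|Z_{t_i-}-v_i|)\,f(t_i,X_{t_i},v_i).
\]
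By the formula in Step 1, $f$ is positive along almost every such flight. There $\log f$ has the derivative $\hat\nu-\nu_f$, where $\hat\nu=\cQ^+/f$. The density can therefore be rewritten as
\[
f(t,W_t)\,e^{-\int_s^t\hat\nu}\prod_i\s(|Z_{t_i-}-v_i|)\,\frac{f(t_i,X_{t_i},v_i)\,f(t_i,X_{t_i},Z_{t_i-})}{f(t_i,X_{t_i},Z_{t_i})}.
\]
By Remark \ref{rev}, this is the density of a chain run backward in time from $f(t)$, with total jump rate $\hat\nu$, restricted to paths with finitely many jumps in $[s,t]$.

The backward chain jumps before it can reach a zero of $f$ on its line, because $\int\hat\nu$ diverges there. So it ends only at time $0$ or at an accumulation of jumps. Let $t_-$ be the left endpoint of the component of $\cO$ containing $t$. Since $s$ was arbitrary, $W$ on $(t_-,t]$ has the law of this backward chain. In particular, the density of the chain at time $u$ is at most $f(u)$.

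The expected number of its jumps at times $u$ with $A(u,t)\le m$ is therefore at most
\[
Cm+\int_0^t\!\int f\,(\hat\nu-2\nu_f)_+\,dw\,du=Cm+\int_0^t\!\int(\cQ^+-2\cQ^-)_+\,dw\,du.
\]
This is finite by \eqref{diss} and the inequality $(b-2c)_+\le(b-c)\log(b/c)/\log2$. Hence $t_->0$ implies $A(t_-,t)=\infty$. As $t$ is an arbitrary dyadic time, \eqref{two} follows.
\end{proof}

\begin{Remark}\label{opt}
Let $f$ be as in Theorem \ref{equiv}(ii). If the collision chain started from $f(0)$ has $\zeta=\infty$ almost surely, it is the only Boltzmann process with density $f$. It is then Markov and has no exceptional times. This is the case if $\int_0^T\!\int\cQ^-<\infty$ for all $T$, by Step 1. Otherwise, every Boltzmann process with density $f$ has exceptional times with positive probability.
\end{Remark}

\section{Uniqueness of Solutions}
Uniqueness should not be expected for all data of finite entropy. The preprint \cite{OA} reports two distinct renormalized solutions for hard spheres on the torus with the same initial density. We show that uniqueness holds while a strong solution exists. For the density this is a version of the weak--strong principle of Lions \cite{Li}.

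\begin{thm}\label{uniq}
Let $Q$ be finite and $\s(r)\le C(1+r)$. Let $f_0$ be as in Theorem \ref{main}. Suppose that \eqref{BE} has a nonnegative mild solution $g$ on $[0,T]$ with $g(0)=f_0$, which conserves mass and energy, and for which
\[
G(t):=\operatorname*{ess\,sup}_x\int\langle z\rangle^3g(t,x,z)\,dz
\]
is integrable on $[0,T]$. Then all Boltzmann processes with initial density $f_0$ which satisfy the energy inequality in \eqref{cons} have the same law on $[0,T]$. Their density is $g$, and they have no exceptional times in $[0,T]$. The whole sequence $X^n$ converges in law on $[0,T]$.
\end{thm}

\begin{proof}
Let $f$ be the density of such a process. It is a mild solution by Theorem \ref{equiv}(i). Put $h=(g-f)_+$ and $k=(f-g)_+$. Conservation of mass and the energy inequality give $\int\langle z\rangle^2k\le\int\langle z\rangle^2h$.

Since $f\ge g-h\ge0$, we have $\cQ^+(g,g)-\cQ^+(f,f)\le\cQ^+(h,g)+\cQ^+(g,h)$. On $\{g>f\}$ we also have $f\nu_f-g\nu_g\le g\nu_k-h\nu_g$. Hence, along almost every line,
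\[
(\p_t+z\cdot\nabla_x)h\le\cQ^+(h,g)+\cQ^+(g,h)-h\nu_g+g\nu_k.
\]
Multiply by $\langle z\rangle^2$ and integrate. Every term is finite, since $h\le g$. By Remark \ref{rev} and conservation of energy in a collision, the first three terms contribute
\[
Q(\Xi)\int\s(|z-v|)\,h(x,z)\,g(x,v)\,\langle v\rangle^2\,dw\,dv\le CG(t)\int\langle z\rangle h\,dw.
\]
The last term contributes at most $CG(t)\int\langle z\rangle k\,dw$. Therefore
\[
\int\langle z\rangle^2h(t)\,dw\le C\int_0^tG(s)\int\langle z\rangle^2h(s)\,dw\,ds.
\]
Gronwall's lemma gives $h=0$. Then $k=0$ as well, and $f=g$.

The expected number of jumps of the chain in $[0,T]$ is at most $\int_0^T\!\int\nu_gg\le C\int_0^TG<\infty$. So the process is the collision chain for $g$ on all of $[0,T]$, and its law is determined. The last assertion follows from Theorem \ref{main}.
\end{proof}

\end{document}
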